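\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thme}{Theorem}[section]
\renewcommand{\thethme}{\thesection.\Alph{thme}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{re}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{\large\bf Subexponentiality of the number of unlabelled graphs\\ in an addable minor-closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_n$ be the number of unlabelled $n$-vertex graphs in a proper addable minor-closed class, such as the planar graphs. McDiarmid (2009) proved that the labelled graphs in such a class grow smoothly, found the limit law of their small components, and asked about the unlabelled case. In analogy with a result of Xu et al.\ (2018) on product convolutions, we give a condition for the subexponentiality of $(a_n)$ and verify it for every hereditary addable class with small separators. In particular, $a_n/a_{n-1}$ converges. An example shows that the condition cannot be omitted. As an application, we obtain the limit law of the small components of a random unlabelled graph. The probability of connectedness converges, and its limit is smallest for forests.

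\medskip
\noindent{\it Keywords:} subexponential sequence; unlabelled planar graph; minor-closed class; smooth growth; separator

\medskip
\noindent{\it AMS 2020 Subject Classification:} Primary 05C30, secondary 05C80, 05C83, 60E05.
\end{abstract}

\section{Introduction and main results}

All graphs below are finite and simple. Unless we call them labelled, they are counted up to isomorphism. For a class $\cG$ of graphs, let $\cG_n$ be the set of its members with $n$ vertices and $\cC_n$ the set of connected graphs in $\cG_n$. Put $a_n=|\cG_n|$ and $c_n=|\cC_n|$, with $a_0=1$ and $c_0=0$, and write $A(x)=\sum a_nx^n$ and $C(x)=\sum c_nx^n$.

Labelled planar graphs were enumerated asymptotically by Gim\'enez and Noy (2009). Much less is known about unlabelled ones, because their symmetries are hard to control; see the survey of Noy (2014). We study two basic questions, for planar graphs and for much more general classes. Does $a_n/a_{n-1}$ converge? Does the probability of connectedness $c_n/a_n$ converge?

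Limits are taken as $n\to\infty$. The letter $K$ denotes positive constants that may change from line to line. For a graph $G$, we write $|G|$ for its number of vertices, $G[U]$ for the subgraph induced by $U$, and $\orb(G)$ for the number of orbits of $\Aut(G)$ on the vertices. A leaf is a vertex of degree one, and $G^-$ is the subgraph induced by the vertices that are not leaves. The fragment of $G$ is what remains when a largest component is deleted.

An eventually positive sequence $(u_n)_{n\ge0}$ of nonnegative numbers is \emph{smooth} if $u_{n-1}/u_n\to\rho$ for some $\rho\in(0,\infty)$, that is, if $u_n\rho^n$ is long-tailed. Following Chover et al.\ (1973), we call it \emph{subexponential} if, in addition,
$$\sum_{k\ge0}u_k\rho^k<\infty\quad\text{and}\quad\sum_{k=0}^nu_ku_{n-k}\sim2u_n\sum_{k\ge0}u_k\rho^k.$$

A class is \emph{hereditary} if it is closed under taking induced subgraphs, and \emph{proper} if it omits some graph. A class $\cG$ containing the one-vertex graph is \emph{addable} if

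(a) a graph belongs to $\cG$ if and only if all its components do;

(b) a graph $G$ with a bridge $e$ belongs to $\cG$ if and only if $G-e$ does.

\noindent The usual definition, due to McDiarmid et al.\ (2005), has only the ``if'' part of (b). The two definitions agree for hereditary classes. A minor-closed class is addable exactly when its excluded minors are $2$-connected. Examples are the planar graphs, the graphs of treewidth at most $k$ for $k\ge1$, and the graphs with no complete minor of order $k$ for $k\ge3$.

For an addable class the limit $\gamma=\lim a_n^{1/n}=\lim c_n^{1/n}$ exists. This goes back to Denise et al.\ (1996) for planar graphs, and we recall a proof in Subsection 2.1. The class contains all trees, so $\gamma>2.95$ by Otter (1948). From now on $\rho=1/\gamma$.

Finally, a class has \emph{small separators} if there are $K_0>0$ and $\beta\in(0,1)$ such that the vertices of each member $G$ can be partitioned into sets $V_1,V_2,S$, with no edge between $V_1$ and $V_2$, and
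\begin{equation}\label{sep}
|V_1|,|V_2|\le2|G|/3,\qquad|S|\le K_0|G|^\beta.
\end{equation}
This holds with $\beta=1/2$ for planar graphs (Lipton and Tarjan (1979)) and for every proper minor-closed class (Alon et al.\ (1990)).

We first recall the labelled result. Its first assertion was conjectured by Bernardi, Noy and Welsh.

\begin{thme}[McDiarmid (2009)]\label{1a}
Let $\cG$ be a proper addable minor-closed class, and let $g_n$ be the number of its labelled graphs on $\{1,\dots,n\}$. Then $(g_n/n!)$ is smooth, and the isomorphism type of the fragment of a uniformly chosen labelled graph converges in total variation.
\end{thme}

The proof uses a method of Bender et al.\ (2008). Stufler (2018) extended the result to small block-stable classes. Both arguments rely on the fact that pieces can be attached independently at the vertices of a labelled graph. This fails for an unlabelled graph with symmetries.

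McDiarmid (2009) asked whether unlabelled graphs behave similarly; see also Stufler (2020) and McDiarmid (2020). The answer is known to be positive for classes that have been enumerated through explicit functional equations. These are forests (Palmer and Schwenk (1979)), outerplanar graphs (Bodirsky et al.\ (2007)) and subcritical classes such as series-parallel graphs (Drmota et al.\ (2011)). Bell et al.\ (2000) and Stufler (2020) derive limit laws for the components under the \emph{assumption} that $(c_n)$ is subexponential. We know of no earlier proof of this property, or of smoothness, even for planar graphs.

The task is therefore to prove that a sequence is subexponential without finding its asymptotics. We take this viewpoint from the following result.

\begin{thme}[Xu et al.\ (2018)]\label{1b}
Let $X$ and $Y$ be independent and nonnegative, with $X$ subexponential and $P(Y>0)>0$. Then $XY$ is subexponential if and only if
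$P(x<dY\le x+1)=o\big(P(XY>x)\big)$ as $x\to\infty$, for every atom $d>0$ of $X$.
\end{thme}

Here the law of $XY$ is a mixture of well-behaved laws with arbitrary weights. By Tang (2008), it is long-tailed once the atoms, which do no smoothing, are negligible compared with the mixture itself. Xu et al.\ show that nothing more is needed: lower bounds of product form make the probability of two large summands a vanishing multiple of the unknown tail.

Our proof has a broadly similar outline. We write $c_n\rho^n$ as a mixture of negative binomial probabilities with unknown weights. Graphs with few orbits take the place of the atoms, and joining two graphs by a bridge supplies the lower bound of product form. Again one condition gives both the long tail and subexponentiality.

\begin{thm}\label{crit}
Let $\cG$ be an addable class with $\gamma<\infty$. Suppose that, for some $\delta>0$,
\begin{equation}\label{cond}
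\Delta_n:=\#\{G\in\cC_n:\orb(G^-)<\delta n\}=o(c_n).
\end{equation}
Then $(c_n)$ and $(a_n)$ are subexponential, and
\begin{equation}\label{main}
a_n/a_{n-1}\to\gamma,\qquad c_n/c_{n-1}\to\gamma,\qquad c_n/a_n\to1/A(\rho)>0.
\end{equation}
\end{thm}

Our main result verifies this condition.

\begin{thm}\label{mainthm}
Every hereditary addable class with small separators has $\gamma<\infty$ and satisfies (\ref{cond}). In particular, the conclusions of Theorem \ref{crit} hold for planar graphs and for every proper addable minor-closed class.
\end{thm}

\begin{re}
(i) Theorem \ref{mainthm} and Theorem \ref{app} below give the unlabelled version of Theorem \ref{1a}. They also cover classes that are not minor-closed, such as the bipartite planar graphs. They do not determine $\gamma$ or give an asymptotic formula for $a_n$.

(ii) Several of our tools come from earlier work. Deriving a ratio limit from many local modifications goes back to Kesten (1963), and Bender et al.\ (2008) did so with pendant trees. The double counts of attached pieces and of bridges follow McDiarmid et al.\ (2005). Recursive separators were used to encode graphs by Blandford et al.\ (2003). The new parts are the dominant vertices of Subsection 2.1 and the control of automorphisms in Subsection 2.2. For maps, Richmond and Wormald (1995) proved that symmetries are rare. For graphs this is false, since two leaves at one vertex can be exchanged.
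\end{re}

The two theorems are proved in Section 2. Section 3 shows that (\ref{cond}) cannot be omitted and gives a rate of convergence. Section 4 applies the results to random unlabelled graphs.

\section{Proofs}

\subsection{Proof of Theorem \ref{crit}}

Let $r_n=\sum_{G\in\cC_n}\orb(G)$ be the number of connected graphs in $\cG_n$ with a distinguished vertex, the root. In every addable class,
\begin{equation}\label{basic}
c_n\le r_n\le nc_n,\qquad c_n\le a_n\le r_{n+1},\qquad r_mr_k\le r_{m+k}.
\end{equation}
For $a_n\le r_{n+1}$, join a new root to one vertex of each component. For the last inequality, let $m\le k$, join the two roots by an edge, and keep the root of the graph with $m$ vertices. The new edge can be recognised as the only bridge at the root that cuts off $k$ vertices. By Fekete's lemma, the $n$-th roots of $r_n$, $c_n$ and $a_n$ all tend to $\gamma=\sup r_n^{1/n}$. If $\gamma<\infty$, then
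\begin{equation}\label{upper}
c_n\le r_n\le\gamma^n,\qquad a_n\le\gamma^{n+1},\qquad c_n=\gamma^ne^{o(n)}.
\end{equation}

\emph{Step 1: a mixture representation.} Let $G$ be connected with $|G|\ge3$, so that every leaf is attached to a vertex of $G^-$. For $v\in G^-$, let $\ell(v)$ be the number of leaves attached to $v$, and let $O(v)$ be the orbit of $v$ under $\Aut(G^-)$. Put
$$q(v)=1+\max\big(\{1\}\cup\{\ell(v'):v'\in O(v),\ v'\ne v\}\big).$$
Call $v$ \emph{dominant} if $\ell(v)\ge q(v)$. Each orbit has at most one dominant vertex. Call $G$ \emph{reduced} if $\ell(v)=q(v)$ for every dominant $v$.

Suppose we change the numbers $\ell(v)$ at the dominant vertices, keeping $\ell(v)\ge q(v)\ge2$. This does not change $G^-$, the set of dominant vertices, or their values $q(v)$. Different choices give nonisomorphic graphs. Indeed, an isomorphism between two of them restricts to an automorphism of $G^-$. It therefore preserves each orbit and fixes each dominant vertex. Thus each $G$ arises from exactly one reduced graph, in exactly one way, by adding leaves at dominant vertices.

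Let $N(k,s)$ be the number of reduced graphs in $\cC_k$ with $s$ dominant vertices, where $k\ge3$. Put
$$w(k,s)=N(k,s)\rho^k(1-\rho)^{-s},\qquad p_s(i)=\binom{i+s-1}{i}(1-\rho)^s\rho^i,\quad i\ge0,$$
with $p_0$ the unit mass at $0$. Then $p_s$ is the law of a sum of $s$ independent geometric variables with mean $\mu=\rho/(1-\rho)<1$, and
\begin{equation}\label{mix}
c_n\rho^n=\sum_{k=3}^n\sum_{s=0}^kw(k,s)\,p_s(n-k),\qquad n\ge3.
\end{equation}
The left side is at most $1$ for every $n$. By Markov's inequality $p_s$ gives mass at least $1/2$ to $[0,2s]$. Hence
\begin{equation}\label{weights}
w(k,s)\le1/\max_ip_s(i)\le4s+2.
\end{equation}

\emph{Step 2: the terms with small $s$.} Put $\varepsilon=\delta/(8\gamma^2)$ and $j=\lfloor\varepsilon n\rfloor$, with $n$ large. Let $\mathcal E_n$ be the set of $G\in\cC_n$ that have $\orb(G^-)\ge\delta n$ and at most $j$ dominant vertices.

Consider pairs $(G,J)$, where $G\in\mathcal E_n$ and $J$ is a set of $j$ orbits of $\Aut(G^-)$. Automorphisms of $G$ preserve each of these orbits, so different sets $J$ give nonisomorphic pairs. The number of pairs is therefore at least $|\mathcal E_n|(\delta n/j)^j\ge|\mathcal E_n|(8\gamma^2)^j$.

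In each orbit of $J$, choose a vertex with the largest value of $\ell$ and attach two more leaves to it. These vertices become dominant. The result is a graph $G'\in\cC_{n+2j}$ with at most $2j$ dominant vertices. The pair $(G,J)$ is recovered from $G'$ and a subset of its dominant vertices. So the number of pairs is at most $4^j\gamma^{n+2j}$, and $|\mathcal E_n|\le2^{-j}\gamma^n$. It follows that
\begin{equation}\label{few}
\#\{G\in\cC_n:G\text{ has at most }\varepsilon n\text{ dominant vertices}\}\le\Delta_n+2^{-j}\gamma^n.
\end{equation}

\emph{Step 3: smoothness.} Let $0<\eta\le\mu/2$, and consider the terms of (\ref{mix}) with $s>\varepsilon n$. Write $i=n-k$. If $|i-\mu s|>\eta s$, then $p_s(i)\le2e^{-\eta^2n/K}$ by Chernoff's bound. By (\ref{weights}), these terms add up to at most $Kn^3e^{-\eta^2n/K}$. If $|i-\mu s|\le\eta s$, then
$$\frac{p_s(i+1)}{p_s(i)}=\frac{\rho(i+s)}{i+1}\quad\text{and}\quad\frac{p_s(i-1)}{p_s(i)}=\frac{i}{\rho(i+s-1)}$$
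are both at least $1-K\eta-K/n$, because $\rho(\mu+1)=\mu$. Keep only these pairs $(k,s)$ in the formula (\ref{mix}) for $n\pm1$. Using (\ref{few}), we get, for small $\eta$ and large $n$,
\begin{equation}\label{ratio}
c_{n\pm1}\rho^{n\pm1}\ge(1-K\eta-K/n)\big(c_n\rho^n-\Delta_n\rho^n-2^{-j}-Kn^3e^{-\eta^2n/K}\big),
\end{equation}
where $K$ does not depend on $\eta$. By (\ref{cond}) and (\ref{upper}), the last factor is asymptotic to $c_n\rho^n$. Letting $n\to\infty$ and then $\eta\to0$ gives $c_n/c_{n-1}\to\gamma$.

\emph{Step 4: two large parts.} Joining the roots maps ordered pairs of rooted connected graphs injectively to connected graphs with a distinguished oriented bridge. A graph with $n$ vertices has fewer than $n$ bridges, so
$$2nc_n\ge\sum_{k=1}^{n-1}r_kr_{n-k}.$$
Since $\orb(G)\ge\orb(G^-)$, condition (\ref{cond}) gives $r_n\ge nc_n/K$ for all $n\ge1$. Therefore, for all $h\ge1$,
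\begin{equation}\label{two}
\sum_{k\le n/2}kc_kc_{n-k}\le Kc_n\quad\text{and}\quad\sum_{h<k<n-h}c_kc_{n-k}\le Kc_n/h.
\end{equation}
The first bound, Step 3 and Fatou's lemma give $C(\rho)<\infty$. The second bound and Step 3 then give $\sum_kc_kc_{n-k}\sim2C(\rho)c_n$. Thus $(c_n)$ is subexponential.

\emph{Step 5: all graphs.} This step is standard; compare Bell et al.\ (2000). A graph is a multiset of connected graphs, so
\begin{equation}\label{euler}
A(x)=\exp\Big(\sum_{i\ge1}C(x^i)/i\Big).
\end{equation}
Differentiation gives $na_n=\sum_{k=1}^nd_ka_{n-k}$, where $d_k=\sum_{i\mid k}ic_i\sim kc_k$ by (\ref{upper}). Put $M_n=\max_{1\le i\le n}a_i/c_i$, fix $h$, and let $n>2h$. By (\ref{two}), the terms with $k<n-h$ add up to at most $KM_{n-1}nc_n/h$. Applying Step 3 to the other terms, we obtain
$$\Big|\frac{a_n}{c_n}-\sum_{i=0}^ha_i\rho^i\Big|\le\frac{KM_{n-1}}h+o(1).$$
Taking $h\ge2K$ shows that $M_n$ is bounded. Letting $h\to\infty$ then gives $a_n/c_n\to A(\rho)<\infty$. Hence $(a_n)$ is smooth and also satisfies (\ref{two}), so it is subexponential. \hfill$\Box$

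\subsection{Proof of Theorem \ref{mainthm}}

We cut a graph recursively along separators. An automorphism that carries many vertices across one cut forces a large part of the graph to occur twice, and we show that this is rare. The automorphisms of a typical graph therefore keep most vertices within pieces of bounded size, which yields linearly many orbits.

Fix $\alpha\in(\beta,1)$ and put $\kappa=(4/3)^{1-\alpha}-1>0$. Choose $n_0\ge9$ such that $(n_0/3)^{\alpha-1}\le1/2$ and, for $n>n_0$,
\begin{equation}\label{n0}
K_0n^\beta\le n/12,\qquad K_0n^\beta+(2+2K_0n^\beta)\log n\le\kappa n^\alpha.
\end{equation}
For each $G\in\cG_n$ with $n>n_0$, fix a partition as in (\ref{sep}). Call $G_i=G[V_i\cup S]$, $i=1,2$, the \emph{children} of $G$, and $S$ its separator. The children belong to $\cG$, and their orders $n_i=|G_i|$ satisfy
\begin{equation}\label{split}
n/3\le n_i\le3n/4,\qquad n\le n_1+n_2\le n+K_0n^\beta,\qquad n_1^\alpha+n_2^\alpha\ge(1+\kappa)n^\alpha.
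\end{equation}
The last inequality follows from $n_i^\alpha\ge n_i(3n/4)^{\alpha-1}$.

Let $D\ge n_0$ be real and $|G|>D/3$. Starting from $G$, repeatedly replace every graph with more than $D$ vertices by its two children. Denote the final list of pieces by $\cP_D(G)$. Their orders lie in $(D/3,D]$.

\begin{lemma}\label{division}
Let $D\ge n_0$, let $f$ be a nonnegative function on $\cG$, and put
$$f_n=\sum_{G\in\cG_n}\prod_{P\in\cP_D(G)}f(P).$$
Let $M\ge1$ and $0\le\theta\le M$. If $f_n\le\exp(\theta n-Mn^\alpha)$ for $D/3<n\le D$, then this holds for all $n>D/3$.
\end{lemma}

\begin{proof}
Let $n>D$. A graph in $\cG_n$ is determined by its two children and a list of $n_1+n_2-n\le K_0n^\beta$ pairs of vertices to be identified. There are at most $n^2$ choices of $(n_1,n_2)$. By induction and (\ref{split}),
$$f_n\le n^{2+2K_0n^\beta}\exp\big(\theta n+MK_0n^\beta-M(1+\kappa)n^\alpha\big).$$
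By (\ref{n0}), this is at most $\exp(\theta n-Mn^\alpha)$.
\end{proof}

\begin{lemma}\label{lower}
We have $\gamma<\infty$, and there is a constant $K_1$ such that $c_n\ge\gamma^n\exp(-K_1n^\alpha)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Take $f=1$, so that $f_n=a_n$. Lemma \ref{division} with $D=n_0$ and $\theta=M$ large shows that $\gamma<\infty$.

Now take $M=\log\gamma>1$ and $D=n-1\ge n_0$. Suppose that $a_k<\gamma^{k-k^\alpha}$ for all $k\in(D/3,D]$. Then Lemma \ref{division} applies with some $\theta<\log\gamma$, which contradicts $a_k^{1/k}\to\gamma$. So $a_k\ge\gamma^{k-k^\alpha}$ for some such $k$. By (\ref{basic}), the number $m=k+1\in(n/3,n]$ satisfies $r_m\ge\gamma^{m-2n^\alpha}$. With $r_0=1$, this gives
$$r_n\rho^n\ge\gamma^{-2n^\alpha}r_{n-m}\rho^{n-m},\qquad n-m<2n/3.$$
Iteration yields $r_n\rho^n\ge\exp(-Kn^\alpha)$. It remains to use $c_n\ge r_n/n$.
\end{proof}

We next describe a part of a graph that occurs twice, apart from its leaves. A \emph{repetition} in a graph $P$ consists of four disjoint vertex sets $U,W,U',W'$ and two sets $B,B'$ disjoint from these four, such that:

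(i) no vertex of $U$ is a leaf of $P$, every vertex of $W$ is a leaf attached to $U$, and all neighbours of vertices of $U$ lie in $U\cup W\cup B$;

(ii) the same holds for $U',W',B'$;

(iii) some isomorphism from $P[U\cup B]$ to $P[U'\cup B']$ maps $U$ onto $U'$.

\noindent The sets $B$ and $B'$ may meet, and all six sets may be empty. Taking the maximum over all repetitions in $P$, define
$$t(P)=\max\big\{|U|\log(\gamma-1)-|B|\log(\gamma|P|^3)\big\}\ge0,\qquad T_D(G)=\sum_{P\in\cP_D(G)}t(P).$$

\begin{lemma}\label{repeat}
There are constants $K_2$ and $D_0\ge n_0$ such that, for $D_0\le D\le n$,
$$\#\{G\in\cG_n:T_D(G)>K_2nD^{\alpha-1}\}\le c_n\exp(-n^\alpha).$$
\end{lemma}

\begin{proof}
Let $P\in\cG_k$ have a repetition with $|U|=u$, $|B|=b$, $|W|=w$ and $|W'|=w'$. Then $P$ is determined by the following data.

(1) The graph $P[U\cup W\cup B]$, with an ordered list of the vertices of $B$. This identifies $U$ and $W$, since $W$ is the set of leaves of this graph outside $B$.

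(2) The graph $P-(U\cup W\cup U'\cup W')$, with the corresponding ordered lists of $B$ and $B'$.

(3) For each vertex of $U$, the number of leaves in $W'$ attached to its image in $U'$.

\noindent By (\ref{upper}), the number of possible data is at most
$$a_{u+w+b}\,a_{k-2u-w-w'}\,k^{3b}\binom{u+w'-1}{w'}\le\gamma^{k+2-u}(\gamma k^3)^b\binom{u+w'-1}{w'}\rho^{w'}.$$
The sum of the right side over $w'\ge0$ equals $\gamma^{k+2}(\gamma-1)^{-u}(\gamma k^3)^b$. Each of $u,b,w$ takes at most $k+1$ values, so
$$\sum_{P\in\cG_k}e^{t(P)}\le(k+1)^3\gamma^{k+2}.$$

Put $M=1+\log\gamma$ and $\theta=\log\gamma+3(M+1)D^{\alpha-1}$. For $D/3<k\le D$ we have $\theta k-Mk^\alpha\ge k\log\gamma+D^\alpha$. So Lemma \ref{division} applies to $f=e^t$ when $D$ is large, and gives
$$\sum_{G\in\cG_n}e^{T_D(G)}\le\gamma^n\exp\big(3(M+1)nD^{\alpha-1}\big).$$
Take $K_2=3(M+1)+K_1+1$. Since $nD^{\alpha-1}\ge n^\alpha$, the claim follows from Markov's inequality and Lemma \ref{lower}.
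\end{proof}

We now verify (\ref{cond}). Let $L\ge D_0$ be a large constant, to be fixed below, and let $n>L$. In the rest of the proof $K$ does not depend on $L$. Put $D_j=(3/4)^jn$ for $j\ge0$. Call $G\in\cC_n$ \emph{typical} if $|G^-|\ge n/4$ and
\begin{equation}\label{typ}
T_{D_j}(G)\le K_2nD_j^{\alpha-1}\quad\text{whenever }D_j\ge L.
\end{equation}
The number of $G\in\cC_n$ with $|G^-|<n/4$ is at most $\sum_{k<n/4}c_k\binom{n-1}{k-1}\le(2\gamma^{1/4})^n$, and $2\gamma^{1/4}<\gamma$. Together with Lemma \ref{repeat}, this gives
\begin{equation}\label{atyp}
\#\{G\in\cC_n:G\text{ is not typical}\}=O\big(c_ne^{-n^\alpha}\log n\big).
\end{equation}
It suffices to show that every typical $G$ has $\orb(G^-)\ge n/(8L)$.

Fix a typical $G$. The splitting that produces $\cP_L(G)$ forms a binary tree, whose nodes are induced subgraphs of $G$. A node $P$ is internal if $|P|>L$. Let $\partial P$ be the set of vertices of $P$ that lie in the separator of a proper ancestor of $P$. By induction down the tree,
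\begin{equation}\label{inner}
\text{if }v\in P\setminus\partial P,\text{ then all neighbours of }v\text{ in }G\text{ lie in }P.
\end{equation}

We first bound the sets $\partial P$. Let $L\le D\le n$. By (\ref{n0}) and (\ref{split}), the sum of $|P|-|P|^\alpha$ over the current pieces does not increase when a piece is split. Hence
$$\big(1-(D/3)^{\alpha-1}\big)\sum_{P\in\cP_D(G)}|P|\le n,$$
and in particular the last sum is at most $2n$. For $P\in\cP_D(G)$, each vertex of $\partial P$ lies in at least two members of $\cP_D(G)$. Therefore
\begin{equation}\label{bdry}
\sum_{P\in\cP_D(G)}|\partial P|\le2\Big(\sum_{P\in\cP_D(G)}|P|-n\Big)\le KnD^{\alpha-1}.
\end{equation}
For an internal node $P$ with children $P_1,P_2$, put
$$b(P)=|\partial P_1|+|\partial P_2|\le2|\partial P|+2K_0|P|^\beta.$$
The sum of $b(P)$ over the internal nodes in $\cP_D(G)$ is then also at most $KnD^{\alpha-1}$.

Every internal node $P$ belongs to $\cP_{D_j}(G)$, where $j$ is the largest index with $D_j\ge|P|$. This is because its parent, if any, has at least $4|P|/3>D_j$ vertices. Combining the last bound with (\ref{typ}), we obtain
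\begin{equation}\label{total}
\sum_{P\text{ internal}}\big(t(P)+b(P)\log(\gamma|P|^3)\big)\le Kn\sum_{j:D_j\ge L}D_j^{\alpha-1}\log D_j\le KnL^{\alpha-1}\log L.
\end{equation}

Now let $\sigma\in\Aut(G^-)$. Let $P$ be an internal node with children $P_1,P_2$, taken in either order. Define
$$U=\{v\in G^-:v\in P_1\setminus\partial P_1,\ \sigma v\in P_2\setminus\partial P_2\},\qquad U'=\sigma U.$$
Let $B$ be the set of vertices of $G^-$ outside $U$ that have a neighbour in $U$, and put $B'=\sigma B$. Let $W$ and $W'$ be the sets of leaves of $G$ attached to $U$ and to $U'$.

By (\ref{inner}), $U\cup W\cup B\subset P_1$ and $U'\cup W'\cup B'\subset P_2$, and the vertices of $U\cup W\cup U'\cup W'$ have the same degrees in $P$ as in $G$. Also $U$ is disjoint from $P_2$, and $U'$ from $P_1$. Hence these six sets form a repetition in $P$. If $v\in B$, then $v\in P_1$, $\sigma v\in P_2$ and $v\notin U$, so $v\in\partial P_1$ or $\sigma v\in\partial P_2$. Thus $|B|\le b(P)$, and
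\begin{equation}\label{cross}
|U|\log(\gamma-1)\le t(P)+b(P)\log(\gamma|P|^3).
\end{equation}

Let $Z$ be the union of the separators of all internal nodes. By (\ref{bdry}), $|Z|\le KnL^{\alpha-1}$. Each vertex $v\notin Z$ lies in exactly one member $P(v)$ of $\cP_L(G)$. Suppose that $v\in G^-$, that $v,\sigma v\notin Z$, and that $\sigma v\notin P(v)$. Then $v$ belongs to one of the two sets $U$ at the last node containing both $v$ and $\sigma v$. Since $\log(\gamma-1)>0$, relations (\ref{total}) and (\ref{cross}) give
$$\#\{v\in G^-\setminus Z:\sigma v\in P(v)\}\ge n/4-2|Z|-KnL^{\alpha-1}\log L\ge n/8,$$
once $L$ is fixed large enough.

This holds for every $\sigma\in\Aut(G^-)$. If $\sigma$ is chosen uniformly at random, then $\sigma v$ is uniform on the orbit $O(v)$, and it lies in $P(v)$ with probability at most $L/|O(v)|$. Taking expectations,
$$n/8\le\sum_{v\in G^-}L/|O(v)|=L\orb(G^-).$$
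By (\ref{atyp}), condition (\ref{cond}) holds with $\delta=1/(8L)$. \hfill$\Box$

\section{Discussion}

We show that addability and a finite growth constant do not suffice for (\ref{main}). We then make Theorem \ref{mainthm} quantitative.

\subsection{On condition (\ref{cond})}

\begin{exam}
For large $N$, put $m=\lceil3\sqrt N\rceil$. Join every vertex of an $m$-vertex graph to every vertex of a clique of order $N-m$. The resulting graphs are connected and bridgeless. Passing to complements shows that nonisomorphic $m$-vertex graphs give nonisomorphic results. So there are at least $2^{m(m-1)/2}/m!\ge8^N$ of them. Let $\cB_N$ consist of $8^N2^{-m}$ of these graphs.

Take $N_1<N_2<\cdots$ so that the corresponding $m_i$ satisfy $2(m_i+1)(2/3)^{m_i}\le2^{-i}/13$. Let $\cG^{(j)}$ be the class of graphs in which deleting all bridges leaves only isolated vertices and members of $\cB_{N_1},\dots,\cB_{N_j}$. These classes and their union $\cG$ are addable. We claim that $\cG$ has $\gamma\le8$ and that, if the $N_j$ grow fast enough, neither $c_n/c_{n-1}$ nor $c_n/a_n$ converges.
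\end{exam}

Give a graph $G$ the weight $x^{|G|}$. Suppose that the rooted connected graphs of $\cG^{(j)}$ with fewer than $n$ vertices have total weight at most $1/4$. Then lists of such graphs have total weight at most $4/3$, and lists of nonempty lists have total weight at most $3/2$.

A rooted connected graph consists of the bridgeless part containing the root, with a list of smaller rooted graphs attached by bridges at each vertex. If this part belongs to $\cB_{N_i}$, the root has at most $m_i+1$ positions up to symmetry. The clique vertices other than the root are interchangeable, so only their nonempty lists need to be recorded. At most $m_i+1$ other lists remain. Hence the rooted connected graphs with at most $n$ vertices have total weight at most
$$\frac{4x}3+\sum_{i\le j}2(m_i+1)(2/3)^{m_i}(8x)^{N_i}.$$
This is less than $1/4$ at $x=1/8$, and so also at some $x_j\in(1/8,1)$. By induction on $n$, the class $\cG^{(j)}$ has $r_n\le x_j^{-n}$, and hence $a_n\le x_j^{-n-1}$. In particular, $\gamma\le8$ for $\cG$.

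Choose $N=N_{j+1}$ so large that $|\cB_N|\ge jx_j^{-N-1}$. Every graph of $\cG$ with at most $N$ vertices lies in $\cG^{(j)}$ or in $\cB_N$. Thus $c_N/c_{N-1}\ge j$ and $c_N/a_N\ge j/(j+1)$. On the other hand, $\liminf c_n/c_{n-1}\le8$. Since $a_n\ge c_n+c_{n-1}$, also $\liminf c_n/a_n\le8/9$. This proves the claim.

\subsection{On the rate of convergence}

\begin{thm}
Under the assumptions of Theorem \ref{mainthm}, for every $\alpha\in(\beta,1)$,
$$c_n/c_{n-1}=\gamma+O\big(n^{-(1-\alpha)/2}\big).$$
Moreover, for some $\varepsilon>0$, all but a fraction $O(e^{-n^\alpha}\log n)$ of the graphs in $\cC_n$ have more than $\varepsilon n$ vertices that are fixed by every automorphism.
\end{thm}

\begin{proof}
By (\ref{atyp}), $\Delta_n=O(c_ne^{-n^\alpha}\log n)$. Use (\ref{ratio}) with $\eta=K_3n^{-(1-\alpha)/2}$. If $K_3$ is large, Lemma \ref{lower} shows that the last factor in (\ref{ratio}) is $c_n\rho^n(1+O(1/n))$. This gives the first assertion. The second follows from (\ref{few}), because dominant vertices are fixed by every automorphism.
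\end{proof}

For planar graphs, and for all proper addable minor-closed classes, the error is thus $O(n^{-\lambda})$ for every $\lambda<1/4$.

\section{Application}

Let $\mathbf G_n$ be a uniformly random member of $\cG_n$, and let $\mathbf F_n$ be its fragment, with ties between largest components broken by any fixed rule. For labelled classes closed under adding bridges, Chapuy and Perarnau (2019) proved that forests asymptotically minimise the probability of connectedness. McDiarmid (2020) asked for bounds of this kind for unlabelled graphs. Part (iii) below gives the sharp bound for our classes.

A subscript $0$ on $\rho$ or on a generating function refers to the class of forests. Thus $\rho_0=0.3383\ldots$ by Otter (1948), and $1/A_0(\rho_0)\approx0.523$ by Palmer and Schwenk (1979).

\begin{thm}\label{app}
Let $\cG$ satisfy the assumptions of Theorem \ref{crit}; for example, let it be a proper addable minor-closed class. Then:

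(i) $\mathbf F_n$ converges in total variation to the law that gives each $H\in\cG$, including the empty graph, probability $\rho^{|H|}/A(\rho)$;

(ii) $\sup_nE|\mathbf F_n|<\infty$;

(iii) $\lim P(\mathbf G_n\text{ is connected})=1/A(\rho)\ge1/A_0(\rho_0)$.
\end{thm}

\begin{proof}
(i) For $n>2|H|$ we have $P(\mathbf F_n=H)=c_{n-|H|}/a_n$, which tends to $\rho^{|H|}/A(\rho)$ by (\ref{main}). These limits sum to one, so Scheff\'e's lemma applies.

(ii) We use (\ref{two}) and the bound $a_k\le Kc_k$ for $k\ge1$. Graphs with a component of order at least $n/2$ contribute at most $\sum_{k\le n/2}ka_kc_{n-k}/a_n=O(1)$ to $E|\mathbf F_n|$. In any other graph the components can be divided into two groups with at least $n/4$ vertices each. This has probability at most $\sum_{n/4\le k\le n/2}a_ka_{n-k}/a_n=O(1/n)$.

(iii) Only the inequality remains to be proved. Let $R(x)=\sum_{n\ge1}r_nx^n$. Let $V(x)=x+O(x^3)$ count the rooted connected graphs in $\cG$ with no bridge at the root. Deleting the bridges at the root gives $R(x)=V(x)\exp(\sum_{i\ge1}R(x^i)/i)$, that is,
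\begin{equation}\label{Q}
R(x)e^{-R(x)}=Q(x):=V(x)\exp\Big(\sum_{i\ge2}R(x^i)/i\Big).
\end{equation}
Both $R$ and $Q$ increase on $[0,\rho)$, while $ye^{-y}$ decreases for $y>1$. Hence $R(\rho)\le1$ and $Q(\rho)\le1/e$. For forests, $R_0(\rho_0)=1$ by Otter (1948), so $Q_0(\rho_0)=1/e$. By (\ref{upper}), $R_0'(\rho_0^i)\le\rho_0^{-1}(1-\rho_0)^{-2}$ for $i\ge2$. Since $V_0(x)=x$, this gives
$$Q_0'(\rho_0)\le e^{-1}\big(\rho_0^{-1}+(1-\rho_0)^{-3}\big)<3.$$

The series $Q-Q_0$ has nonnegative coefficients and no terms of degree less than $3$. Also $\rho\le\rho_0$ and $3\rho^2<1$. So, for $i\ge2$,
\begin{align*}
Q(\rho^i)-Q_0(\rho^i)&\le\rho^{3(i-1)}\big(Q_0(\rho_0)-Q_0(\rho)\big)\le3\rho^{3(i-1)}(\rho_0-\rho)\\
&\le\rho_0^i-\rho^i\le Q_0(\rho_0^i)-Q_0(\rho^i).
\end{align*}
Thus $Q(\rho^i)\le Q_0(\rho_0^i)$ for all $i\ge1$. By (\ref{Q}), $R(\rho^i)\le R_0(\rho_0^i)\le1$.

We finish with Otter's dissimilarity argument. Contracting all edges of a connected graph $G$ other than its bridges gives a tree on which $\Aut(G)$ acts. Match each noncentral node with its edge towards the centre. This shows that the number of node orbits exceeds by one the number of orbits of bridges that no automorphism reverses. There are at most $\orb(G)$ node orbits, with equality if $G$ is a tree. Graphs with a distinguished orbit of such bridges correspond to unordered pairs of distinct rooted connected graphs. Summing over $G$, we get
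$$C(x)\le R(x)-R(x)^2/2+R(x^2)/2,\qquad0\le x\le\rho,$$
with equality for the class of forests. Since $y-y^2/2$ increases on $[0,1]$, it follows that $C(\rho^i)\le C_0(\rho_0^i)$ for all $i\ge1$. By (\ref{euler}), $A(\rho)\le A_0(\rho_0)$.
\end{proof}

Under the limit law in (i), the numbers of components of the different isomorphism types are independent, and the number of copies of a connected graph $H\in\cG$ is geometric with ratio $\rho^{|H|}$. In particular, a random unlabelled planar graph has a bounded expected number of vertices outside its largest component. Its probability of being connected converges to a limit between $0.52$ and $1-\rho$.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Alon, N., Seymour, P. and Thomas, R. (1990). A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3, 801--808.
\item Bell, J. P., Bender, E. A., Cameron, P. J. and Richmond, L. B. (2000). Asymptotics for the probability of connectedness and the distribution of number of components. \emph{Electron. J. Combin.} 7, R33.
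\item Bender, E. A., Canfield, E. R. and Richmond, L. B. (2008). Coefficients of functional compositions often grow smoothly. \emph{Electron. J. Combin.} 15, R21.
\item Blandford, D. K., Blelloch, G. E. and Kash, I. A. (2003). Compact representations of separable graphs. \emph{Proc. 14th ACM--SIAM Symposium on Discrete Algorithms}, 679--688.
\item Bodirsky, M., Fusy, \'E., Kang, M. and Vigerske, S. (2007). Enumeration and asymptotic properties of unlabeled outerplanar graphs. \emph{Electron. J. Combin.} 14, R66.
\item Chapuy, G. and Perarnau, G. (2019). Connectivity in bridge-addable graph classes: the McDiarmid--Steger--Welsh conjecture. \emph{J. Combin. Theory Ser. B} 136, 44--71.
\item Chover, J., Ney, P. and Wainger, S. (1973). Functions of probability measures. \emph{J. Analyse Math.} 26, 255--302.
\item Denise, A., Vasconcellos, M. and Welsh, D. J. A. (1996). The random planar graph. \emph{Congr. Numer.} 113, 61--79.
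\item Drmota, M., Fusy, \'E., Kang, M., Kraus, V. and Ru\'e, J. (2011). Asymptotic study of subcritical graph classes. \emph{SIAM J. Discrete Math.} 25, 1615--1651.
\item Gim\'enez, O. and Noy, M. (2009). Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22, 309--329.
\item Kesten, H. (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 960--969.
\item Lipton, R. J. and Tarjan, R. E. (1979). A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.} 36, 177--189.
\item McDiarmid, C. (2009). Random graphs from a minor-closed class. \emph{Combin. Probab. Comput.} 18, 583--599.
\item McDiarmid, C. (2020). Connectivity for an unlabelled bridge-addable graph class. Preprint.
\item McDiarmid, C., Steger, A. and Welsh, D. J. A. (2005). Random planar graphs. \emph{J. Combin. Theory Ser. B} 93, 187--205.
\item Noy, M. (2014). Random planar graphs and beyond. \emph{Proc. International Congress of Mathematicians, Seoul}, Vol. IV.
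\item Otter, R. (1948). The number of trees. \emph{Ann. of Math.} 49, 583--599.
\item Palmer, E. M. and Schwenk, A. J. (1979). On the number of trees in a random forest. \emph{J. Combin. Theory Ser. B} 27, 109--121.
\item Richmond, L. B. and Wormald, N. C. (1995). Almost all maps are asymmetric. \emph{J. Combin. Theory Ser. B} 63, 1--7.
\item Stufler, B. (2018). Gibbs partitions: the convergent case. \emph{Random Structures Algorithms} 53, 537--558.
\item Stufler, B. (2020). Unlabelled Gibbs partitions. \emph{Combin. Probab. Comput.} 29, 293--309.
\item Tang, Q. (2008). From light tails to heavy tails through multiplier. \emph{Extremes} 11, 379--391.
\item Xu, H., Cheng, F., Wang, Y. and Cheng, D. (2018). A necessary and sufficient condition for the subexponentiality of the product convolution. \emph{Adv. Appl. Probab.} 50, 57--73.
\end{list}}

\end{document}
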